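# Sampling with ACC⁰ Circuits is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feed uniformly random bits to a constant-depth circuit with AND, OR and modular counting gates. Can one construct a distribution that no such circuit comes close to producing? Lovett and Viola (Comput. Complex. 2012) did so for circuits without counting gates. We construct, in $\mathsf{E}^{\mathsf{NP}}$, a distribution on $n$ bits at statistical distance $1-2^{-n^{\varepsilon}}$ from the output of every $\mathsf{ACC}^0$ circuit of size $2^{n^{\varepsilon}}$, where $\varepsilon>0$ depends on the depth and modulus. This extends the $\mathsf{E}^{\mathsf{NP}}$ lower bound of Williams (JACM 2014) from computing to sampling. The proof shows in general that nontrivial derandomization implies sampling lower bounds. It follows that, for each of $\mathsf{TC}^0$, $\mathsf{NC}^1$ and $\mathsf{P/poly}$, the class $\mathsf{E}^{\mathsf{NP}}$ has a hard-to-sample distribution if and only if it has a hard-to-compute function.

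**Contents.** 1 Introduction · 2 Techniques · 3 Proof of the General Theorem · 4 Tree Lemma · 5 Ladder Lemma · 6 Diagonal Lemma · 7 Open questions

## 1 Introduction

Very shallow circuits are good at generating random objects. An $\mathsf{AC}^0$ circuit cannot compute the parity of a given string, yet it can output a random string together with its parity [Bab87]. It can even shuffle a deck of cards, up to exponentially small error [Vio12]. Lower bounds for computing therefore do not automatically carry over to sampling.

Sampling lower bounds have instead been proved one model at a time, from structural properties of that model. A recent example is the theorem of Alekseev, Göös, Myasnikov, Riazanov and Sokolov [AGM+26] that shallow decision forests cannot shuffle. Their survey of the area places its frontier at $\mathsf{AC}^0$. For computing, Williams [Wil14] reached the much larger class $\mathsf{ACC}^0$ over a decade ago.

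**Circuit model.** An $\mathsf{AC}^0[m]$ circuit has constant depth and consists of NOT gates and unbounded fan-in AND, OR and $\mathrm{MOD}_m$ gates. A $\mathrm{MOD}_m$ gate tests whether the sum of its inputs is divisible by $m$. The union over all constants $m$ is $\mathsf{ACC}^0$. The *size* of a circuit counts its inputs, outputs, gates and wires. All circuits are nonuniform.

**Hard distributions.** A circuit $C$ with $n$ outputs samples the distribution $C(\boldsymbol u)$, where $\boldsymbol u$ is uniform. Only the size of $C$ limits the length of $\boldsymbol u$. We write $\Delta$ for statistical distance, $\boldsymbol x\sim H$ for a uniform element of a set $H$, and $L_n:=L\cap\{0,1\}^n$ for a language $L$. The class $\mathsf{E}^{\mathsf{NP}}$ is deterministic time $2^{O(n)}$ with an $\mathsf{NP}$ oracle.

**Question 1.** Can one construct a distribution that is far from the output of every small $\mathsf{ACC}^0$ circuit?

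We answer this at the same level of explicitness as Williams's exponential lower bound for computing.

**Theorem 1 (Main result).** *There is a language $L\in\mathsf{E}^{\mathsf{NP}}$, with every $L_n$ nonempty, that has the following property. For all $d,m$ there is $\varepsilon>0$ such that, for all large $n$, every $n$-output $\mathsf{AC}^0[m]$ circuit $C$ of depth $d$ and size $2^{n^\varepsilon}$ satisfies*
$$\Delta(C(\boldsymbol u),\boldsymbol x)\ \ge\ 1-2^{-n^{\varepsilon}},\qquad\text{where }\boldsymbol x\sim L_n .$$

**Stronger circuits.** For classes that can compute majority, the same technique shows that sampling and computing lower bounds for $\mathsf{E}^{\mathsf{NP}}$ are the same problem.

**Theorem 2.** *Let $\mathcal C$ be $\mathsf{TC}^0$, $\mathsf{NC}^1$ or $\mathsf{P/poly}$. The following are equivalent.*

1. $\mathsf{E}^{\mathsf{NP}}\not\subseteq\mathcal C$.
2. *For some $L'\in \mathsf{E}^{\mathsf{NP}}$ with every $L'_n$ nonempty, no family in $\mathcal C$ samples $\boldsymbol x\sim L'_n$ within distance $2^{-n}$ for all $n$.*
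3. *For the language $L$ of Theorem 1, every family $(C_n)$ in $\mathcal C$ and every constant $K$, infinitely many $n$ satisfy $\Delta(C_n(\boldsymbol u),\boldsymbol x)\ge 1-n^{-K}$, where $\boldsymbol x\sim L_n$.*

### 1.1 Sampling vs. computing

An exact sampler for the pairs $(\boldsymbol x,f(\boldsymbol x))$ gives a *nondeterministic* circuit for $f$: guess a seed that produces the desired $x$. This observation does not reduce Theorem 1 to Williams's theorem, because nondeterministic CNFs already simulate general circuits.

In the other direction, a sampling lower bound always gives a computing lower bound for the map that generates the distribution. A polynomial-time samplable distribution in Theorem 1 would thus prove $\mathsf P\not\subseteq\mathsf{ACC}^0$. This barrier does not apply to prime moduli, but our construction is not polynomial-time there either.

### 1.2 Other related work

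Viola [Vio12] began the systematic study of sampling lower bounds. Good codes are hard to sample in $\mathsf{AC}^0$ [LV12], and Beck, Impagliazzo and Lovett [BIL12] proved this with size and distance bounds of the same form as ours. Input–output pairs hard for $\mathsf{AC}^0$ appear in [Vio14, Vio20].

With parity gates, recent work has concerned low-degree polynomial maps over $\mathbb F_2$ [CGG24, BKMO26, KS26, Zho26]. The bounds of Zhong [Zho26] reach degree about $\frac13\log n$, which is too small to approximate $\mathsf{AC}^0[2]$. Byramji, Kane, Morris and Ostuni [BKMO26] single out the lack of an explicit distribution hard for $\mathsf{AC}^0[p]$ as the main gap between sampling and computing. For general samplers, the extractors of Trevisan and Vadhan [TV00] assume hardness against circuits with oracle gates. Theorem 2 assumes hardness only against the class itself, at the price of an $\mathsf{NP}$ oracle in the construction.

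Our proof belongs to Williams's algorithmic method [Wil13, Wil14, BV14]. The closest earlier work is on *range avoidance*, the task of finding a string outside the range of a given circuit. Ren, Santhanam and Wang [RSW22] brought the algorithmic method to this task, and Chen, Huang, Li and Ren [CHLR23] solved it with an $\mathsf{NP}$ oracle for $\mathsf{ACC}^0$ maps of quasipolynomial stretch. There the string may depend on the circuit, whereas we need one distribution that defeats all samplers. Unrestricted range avoidance yields hard objects in classes above $\mathsf{E}^{\mathsf{NP}}$ [CHR24, Li24, RW26].

Korten [Kor21], following Jeřábek [Jeř04], solves range avoidance using an $\mathsf{NP}$ oracle and a function hard for general circuits. The $\mathsf{P/poly}$ case of Theorem 2 should be seen as a variant of his result. His reduction builds deep circuits, so it does not give the other cases.

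### 1.3 Input–output pairs and succinct data structures

Fix $d,m$, and take $L$ and $\varepsilon$ from Theorem 1. We use throughout that distributions with probability vectors $p,q$ satisfy
$$1-\Delta=\sum_y\min(p_y,q_y).\tag{1}$$

**Corollary 3.** *For all large $\nu\le n$ there is a function $F\colon\{0,1\}^n\to\{0,1\}^\nu$, uniformly computable in time $\mathrm{poly}(n)\,2^{O(\nu)}$ with an $\mathsf{NP}$ oracle, such that for uniform $\boldsymbol x$ the pair $(\boldsymbol x,F(\boldsymbol x))$ has distance at least $1-2^{1-\nu^\varepsilon}$ from every depth-$d$ $\mathsf{AC}^0[m]$ sampler of size $2^{\nu^\varepsilon}$.*

*Proof.* Let $F(x)$ be the element of $L_\nu$ with index $x\bmod|L_\nu|$. Each element has probability at most $2/|L_\nu|$. Project onto the last $\nu$ bits and apply (1) and Theorem 1. ∎

In particular, $\nu=\mathrm{polylog}(n)$ gives a quasipolynomial-time construction with an $\mathsf{NP}$ oracle that defeats quasipolynomial-size samplers. Viola's reduction [Vio12] gives a second consequence.

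**Corollary 4.** *Let $n$ be large. Suppose each element of $L_n$ is stored in $\log|L_n|+\rho$ bits and is recovered by a fixed depth-$d$ $\mathsf{AC}^0[m]$ circuit of size $2^{n^\varepsilon}$. Then $\rho\ge n^\varepsilon$.*

*Proof.* On a uniformly random memory, the decoder outputs each element with probability at least $2^{-\rho}/|L_n|$. By (1) and Theorem 1, $2^{-\rho}\le 2^{-n^\varepsilon}$. ∎

### 1.4 Structure

Section 2 states a general theorem, derives Theorems 1 and 2 from it, and outlines its proof. Section 3 proves it from three lemmas, which are established in Sections 4–6. Section 7 lists open questions.

## 2 Techniques

### 2.1 From algorithms to hard distributions

A *basis* is a set of gate types, given by binary descriptions, that can be recognized and evaluated in polynomial time. Every basis must contain the constants, NOT, and unbounded fan-in AND, OR and XOR. Gate descriptions count towards circuit size, and the standard gates have descriptions of constant length. A *$(d,s)$-circuit* has depth at most $d$ and size at most $s$.

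A nonempty set $H\subseteq\{0,1\}^n$ is *$(d,s)$-hard* if every $n$-output $(d,s)$-circuit $C$ satisfies $\Delta(C(\boldsymbol u),\boldsymbol x)\ge 1-1/s$ for $\boldsymbol x\sim H$.

An algorithm *solves Gap-UNSAT* for a set of single-output circuits if it accepts the unsatisfiable ones and rejects those satisfied by at least half of all inputs. Algorithms run on logarithmic-cost random-access machines.

**Theorem 5 (General theorem).** *For every basis there is an integer $c\ge1$ such that the following holds for every depth $d$ and every deterministic algorithm $A$. Let $s=s(\ell)$ be a power of two and $h=h(\ell)$ a string, both computable in time $2^{O(\ell)}$ with an $\mathsf{NP}$ oracle. Assume that $\ell^c\le s\le 2^{\ell/c}$ and $|h|\le 2^{\ell/c}$ for large $\ell$.*

*Then one can list nonempty sets $H_\ell\subseteq\{0,1\}^{\ell^c}$, in time $2^{O(\ell^c)}$ with an $\mathsf{NP}$ oracle, such that for every large $\ell$: if $A$ with advice $h$ solves Gap-UNSAT for $\ell$-input $(4d+c,\,s^c)$-circuits within $2^\ell$ steps, then $H_\ell$ is $(d,s)$-hard.*

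Exhaustive search takes $2^\ell\,\mathrm{poly}(s)$ steps, so only a modest saving is required. Allowing advice computed in $\mathsf{E}^{\mathsf{NP}}$ follows [RSW22].

### 2.2 Proofs of Theorems 1 and 2

**The language.** We build one language that contains every construction from Theorem 5. Enumerate all pairs $(M,c)$ of a SAT-oracle machine and a positive integer. To define $L_N$, take the first $\lfloor\sqrt N\rfloor$ pairs, and run each $M$ on $\ell=\lfloor N^{1/(2c)}\rfloor$ for $2^N$ steps. If $M$ lists a nonempty subset of $\{0,1\}^{\ell^c}$, keep that set, and otherwise use $\{0\}$. Let $L_N$ be the Cartesian product of these sets, padded with zeros to length $N$. Then $L\in\mathsf{E}^{\mathsf{NP}}$.

For any sequence $(H_\ell)$ from Theorem 5 and all large $N$, the set $H_\ell$ is a factor of $L_N$. Deleting outputs increases neither circuit size nor statistical distance. Hence
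$$H_{\lfloor N^{1/(2c)}\rfloor}\text{ is }(d,s)\text{-hard}\quad\Longrightarrow\quad L_N\text{ is }(d,s)\text{-hard}.\tag{2}$$

**Fact 1 ([Wil14]).** *For all $D,m$ there is $\beta\in(0,1)$ such that satisfiability of $\ell$-input $\mathsf{AC}^0[m]$ circuits of depth $D$ and size $2^{\ell^\beta}$ is decidable in deterministic time $2^{\ell-\Omega(\ell^\beta)}$.*

*Proof of Theorem 1.* Use the smallest basis containing $\mathrm{MOD}_m$. Its circuits convert to $\mathsf{AC}^0[2m]$ circuits with a constant-factor increase in size and depth. By Fact 1, for some $\beta\in(0,1)$ and all large $\ell$, satisfiability of $\ell$-input $(4d+c,2^{\ell^\beta})$-circuits is decidable within $2^\ell$ steps. Apply Theorem 5 with empty advice and $s=2^{\lfloor\ell^\beta/c\rfloor}$. By (2), $L_N$ is $(d,2^{N^\varepsilon})$-hard for $\varepsilon=\beta/(3c)$ and all large $N$. ∎

For Theorem 2, the Gap-UNSAT algorithm comes from the standard conversion of hardness into randomness.

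**Fact 2 ([BFNW93, NW94, Imp95]).** *There is an integer $q$ and an algorithm that, given the truth table of $f\colon\{0,1\}^t\to\{0,1\}$ with $t\ge2$ and an integer $\ell\le2^t$, lists a set of $\ell$-bit strings in time $2^{t^q}$. Over any basis containing majority, if an $\ell$-input $(D,S)$-circuit accepts at least half of all strings but no listed string, then $f$ has a $(D+q,(St)^q)$-circuit.*

We recall why the depth grows only by a constant. The construction takes the bits of the multilinear extension of $f$ over a field of characteristic two and size $O(t)$. It XORs $\mathrm{poly}(t)$ independent copies and applies the Nisan–Wigderson generator. To undo the generator, one feeds the given circuit with DNFs on $O(\log\ell)$ variables. To undo the XOR by the hard-core lemma, one takes a majority of restrictions and their negations. To undo the extension, one takes a majority of $O(t)$ interpolations along lines with fixed directions, and interpolation is $\mathbb F_2$-linear.

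*Proof of Theorem 2.* Clearly item 3 implies item 2. To see that item 2 implies item 1, suppose $\mathsf{E}^{\mathsf{NP}}\subseteq\mathcal C$. Map $u\in\{0,1\}^{2n}$ to the element of $L'_n$ with index $u\bmod|L'_n|$. The bits of this map are computable in $\mathsf{E}^{\mathsf{NP}}$, hence in $\mathcal C$, and it samples $L'_n$ within distance $2^{-n}$.

It remains to derive item 3 from item 1. Each of the three classes consists of the constant-depth polynomial-size circuits over a basis containing majority. For $\mathsf{NC}^1$ allow formulas as gates, and for $\mathsf{P/poly}$ allow circuits as gates. It suffices to show, for all integers $d,K\ge1$, that $L_N$ is $(d,N^K)$-hard infinitely often.

Take $f\in\mathsf{E}^{\mathsf{NP}}\setminus\mathcal C$, and let $s$ be the least power of two with $s\ge\ell^{2cK}$. When $\ell=t^{q+1}$ for a large integer $t$, let the advice be the list from Fact 2 for $f$ on $t$ bits. Otherwise let it be empty. The algorithm $A$ accepts a circuit if no listed string satisfies it. For large $t$, the advice has length at most $2^{t^q}\le2^{\ell/c}$ and $A$ takes at most $2^\ell$ steps.

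The quantity $(s^ct)^q$ is polynomially bounded in $t$. So for infinitely many $t$, the function $f$ on $t$ bits has no $(4d+c+q,(s^ct)^q)$-circuit. For these $t$, Fact 2 shows that $A$ solves Gap-UNSAT as required. By Theorem 5 and (2), $L_N$ is $(d,N^K)$-hard for $N=\ell^{2c}$. ∎

### 2.3 Why does the usual argument fail?

The algorithmic method assumes that a long probabilistically checkable proof $\pi$ has a small shallow circuit. It guesses this circuit, plugs it into the proof's verifier, and runs the Gap-UNSAT algorithm. This verifies a nondeterministic computation faster than diagonalization permits.

A sampler for $(x,\pi(x))$ cannot be plugged into a verifier, since the sampler chooses $x$. Nor is it clear how to check that a guessed sampler produces most values of $x$. Moreover, at distance $1-1/s$, almost all of its outputs may be wrong. We overcome these problems by using many samplers, each of which samples *seeds of earlier ones*.

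**Covers.** If a set is not hard, then a shallow circuit with a short seed outputs a noticeable fraction of it. Remove that fraction and repeat. Either we reach a hard set and are done, or we get a shallow circuit whose range contains the whole set. Its seed is only $O(\log s)$ bits longer than the logarithm of the set's size.

**Trees.** Cover the entries of a table, then cover pairs of their seeds, and so on. This compresses the table into a short description. Reading an entry takes many sequential steps. However, if the intermediate seeds are supplied, all the steps can be checked in parallel.

**Removing wrong outputs.** Now cover the table entries *together with* their intermediate seeds. Wrong outputs of this new cover can be recognized in constant depth and replaced by a correct one. We get a shallow circuit with a short seed whose range is exactly the graph of the table.

**Ladders.** With $\pi$ stored as a tree, acceptance by the verifier takes the form "for most $z$ there is a $w$ with $R(z,w)=1$", where $R$ is shallow. We certify this with one exact sampler for each prefix length of $z$. The last sampler outputs pairs $(z,w)$. Each earlier one outputs a prefix $p$, along with seeds on which the next sampler outputs $p0$ and $p1$. Every consistency check involves at most two samplers, so it is shallow enough for the Gap-UNSAT algorithm. No sampler is ever inverted during verification.

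The tree is the construction of [GGM86], used as in [Jeř04, Kor21]. Shortening seeds by affine restrictions is in the spirit of [CGG24]. Ladders resemble implicit proofs [Kra04] and recursive proof composition [Val08]. The diagonalization adapts Fortnow–Santhanam [FS16] and the refuter of Chen, Lyu and Williams [CLW20]. The new steps are the removal of wrong outputs and the use of ladders to keep all tests at constant depth.

## 3 Proof of the General Theorem

### 3.1 Tools

Fix a basis, a depth $d$, an integer $n\ge27$, and a power of two $s\ge n$ such that
$$r:=3\log s\le n^{1/3}.$$
Logarithms are base two. Hidden constants in circuit depths and in polynomial exponents depend only on the basis.

We say that we can *obtain* an object if a deterministic algorithm, running in time $2^{O(n)}$ with an $\mathsf{NP}$ oracle, outputs **either that object or a $(d,s)$-hard subset of $\{0,1\}^n$**. A *table* is an explicitly given function $F\colon\{0,1\}^a\to\{0,1\}^b$ with $a,b\le n^{1/3}$. In the next two definitions, the hidden constants are fixed to be those produced by Sections 4 and 5.

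**Trees.** A *tree* $\Phi=(t_0,D_0,\dots,D_a)$ consists of a string $t_0\in\{0,1\}^{a+r}$ and $(d+O(1),s^{O(1)})$-circuits $D_i$ with $a+r$ inputs. For $i<a$, the circuit $D_i$ outputs a pair of $(a+r)$-bit strings. The circuit $D_a$ outputs $b$ bits.

Given $x\in\{0,1\}^a$, define $t_i$ for $i=1,\dots,a$ as the left or right member of $D_{i-1}(t_{i-1})$, according to whether $x_i$ is $0$ or $1$. Put $\Phi(x):=D_a(t_a)$. The *path* of $x$ is $(t_1,\dots,t_a,\Phi(x))$. Two observations are immediate.

- **(O1)** Any tree defines a single function, and each $x$ has exactly one path.
- **(O2)** From $\Phi$ one can build, in time $\mathrm{poly}(s)$, a $(d+O(1),s^{O(1)})$-circuit that tests whether a given string is the path of a given $x$. It checks the $a+1$ defining equations in parallel.

**Lemma 6 (Tree lemma).** *Given a table $F$, we can obtain a tree that computes $F$.*

**Ladders.** Let $R(z,w)$ be a predicate with $z\in\{0,1\}^\kappa$ and $w\in\{0,1\}^b$, where $b$ and $2(\kappa+r)$ are at most $n^{1/3}$. Call $w$ a *witness* for $z$ if $R(z,w)=1$.

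A *ladder* is a sequence $G_0,\dots,G_\kappa$ of $(2d+O(1),s^{O(1)})$-circuits. The circuit $G_i$ maps a *seed* $\sigma\in\{0,1\}^{i+r}$ to an *address* $p\in\{0,1\}^i$ and a *payload*, as follows.

- For $i=\kappa$, the payload is a string $w\in\{0,1\}^b$. The seed is *faulty* if $R(p,w)=0$.
- For $i<\kappa$, the payload is a pair $(\sigma_0,\sigma_1)$ of seeds for $G_{i+1}$. The seed is *faulty* unless $G_{i+1}(\sigma_0)$ has address $p0$ and $G_{i+1}(\sigma_1)$ has address $p1$.

**Lemma 7 (Ladder lemma).**

*(a) If less than an $s^{-4}$ fraction of the seeds of each $G_i$ are faulty, then all but at most a $(\kappa+1)/s$ fraction of the strings $z$ have a witness.*

*(b) Given a table that assigns a witness to every $z$, we can obtain a ladder with no faulty seeds.*

**Amplifying the gap.** To test the hypothesis of Lemma 7(a) we use a standard amplification by small-bias sets.

**Fact 3 ([AGHP92]).** *Given $N$ and $\lambda\in(0,1)$, one can construct in time $\mathrm{poly}(N/\lambda)$ a multiset $\Gamma\subseteq\{0,1\}^N$, whose size is a power of two, such that $|\mathbb E_{\boldsymbol\gamma\sim\Gamma}(-1)^{\langle v,\boldsymbol\gamma\rangle}|\le\lambda$ for all $v\neq0$.*

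**Lemma 8.** *Given an $N$-input $(D,S)$-circuit $B$, an integer $\ell\le N$ and $\mu\in(0,1)$, one can construct in time $\mathrm{poly}(S,2^{N-\ell},1/\mu)$ an $\ell$-input circuit $B^*$ of depth $D+O(1)$ with the following properties. If $B$ is unsatisfiable, so is $B^*$. If $B$ accepts at least a $\mu$ fraction of its inputs, then $B^*$ accepts at least half of its inputs.*

*Proof.* Take $\Gamma$ from Fact 3 with $\lambda=\mu/2$, and set
$$B^*(v):=\bigvee_{v'\in\{0,1\}^{N-\ell}}\ \bigvee_{\gamma\in\Gamma}B\big((v,v')\oplus\gamma\big).$$
The first property is clear. Suppose $B$ accepts a fraction $\mu'\ge\mu$. The function $\phi(y):=\mathbb E_{\boldsymbol\gamma}B(y\oplus\boldsymbol\gamma)$ has mean $\mu'$. By Parseval's identity its variance is at most $\lambda^2\mu'$. Chebyshev's inequality gives $\Pr[\phi(\boldsymbol y)=0]\le\lambda^2/\mu'\le1/2$. Finally, $B^*(v)=1$ whenever $\phi(v,v')>0$ for some $v'$. ∎

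**Statements.** We next define the claims that will be verified. A *statement* consists of a *header* $(e,\ell,1^k,g,|h|)$ and a *body* $(h,j)$. Here $e$ is the code of a deterministic machine, $h$ is a string, and $j\in\{0,1\}^g$ is also read as an integer. We require $|e|,\ell\le k$ and $g+|h|\le2^k$. When everything but $j$ is fixed, we write the statement as $X_j$.

A string $y\in\{0,1\}^g$ is a *certificate* for $X_j$ if machine $e$ accepts $(X_j,y)$ within $2^k$ steps. A statement with a certificate is *provable*. The statement $X_j$ is *true* if both of the following hold.

- **(T1)** The string $j$ is not a certificate for $X_0$.
- **(T2)** Either $j=2^g-1$, or $X_{j+1}$ is provable.

**Lemma 9 (Diagonal lemma).** *Given a header and $h$, one can compute an index $j$, in time $2^{O(k)}$ with an $\mathsf{NP}$ oracle, with the following property. If every provable statement among $X_0,\dots,X_{2^g-1}$ is true, then $X_j$ is true and not provable.*

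**Checking statements probabilistically.** Our last tool is a short PCP of proximity.

**Fact 4 ([BGH+05, Mie09]).** *Let $P$ be a set of pairs $(\eta,Y)$ decidable in nondeterministic time $T\,\mathrm{polylog}\,T$, where $T=|\eta|+|Y|$. There is a verifier that is given $\eta$ and $|Y|$, has oracle access to $Y$ and to a proof $\pi$, tosses $\log T+O(\log\log T)$ coins, runs in time $\mathrm{poly}(|\eta|,\log T)$, and satisfies the following.*

- *If $(\eta,Y)\in P$, then some $\pi$ makes it accept with probability $1$.*
- *If $Y$ has relative distance at least $1/4$ from every $Y'$ of the same length with $(\eta,Y')\in P$, then every $\pi$ makes it accept with probability at most $1/2$.*

Encode a body $v=(h,j)$ by the codeword $E:=(\langle v,\gamma\rangle)_{\gamma\in\Gamma}$, where $\Gamma$ comes from Fact 3 with $\lambda=1/2$. Distinct bodies of equal length have codewords at relative distance at least $1/4$. Call a header *admissible* if the $\mathrm{poly}(g+|h|)$ time bound for computing $E$ is at most $2^k$. In that case $|E|$ divides $2^k$.

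Let $P$ contain $(\eta,Y)$ if $\eta$ is an admissible header and $Y$ is the codeword of a true statement with header $\eta$, repeated to length $2^k$. To decide $P$, guess the body, compare its encoding with $Y$, and check (T1) and (T2). The last step takes at most two clocked runs of $e$, one of them on a guessed certificate. The total nondeterministic time is $2^k\,\mathrm{poly}(k)$, also on a multitape Turing machine [GS89]. So Fact 4 applies. Note that $P$ is one fixed set, covering all machines $e$.

For a fixed header, the verifier is a fan-in-two oracle circuit $V$, constructible in time $\mathrm{poly}(k)$. Its inputs are its $\kappa=k+O(\log k)$ coins, and we may assume $\kappa\ge k$. Its oracle gates query two Boolean functions, $E$ and $\pi$, at addresses of $\mathrm{poly}(k)$ bits. Here a query to $Y$ becomes a query to $E$ on the low-order bits of the address.

### 3.2 A fast checker

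We now prove Theorem 5. Given a large $\ell$, set
$$n:=\ell^c,\qquad k:=\ell+\log s.$$
For $c\ge3$ we have $r\le\ell$ and $k\le2\ell$. Let $g=s^{O(1)}$ be large enough to describe any two trees and a ladder.

None of the polynomial exponents below depends on $c$, $d$ or $A$. We choose $c$ large compared with all of them. Then each quantity bounded by $\mathrm{poly}(\ell)$ is at most $n^{1/3}\le s$, each size $s^{O(1)}$ is at most $s^c$, and each time bound $\mathrm{poly}(s,|h|)$ is at most $2^\ell$. In particular, the assumptions of Section 3.1 hold and our headers are admissible.

**The predicate.** Let $\Phi_E$ and $\Phi_\pi$ be trees with the dimensions of the two oracles of $V$. Define $R(z,w)$ as follows. The string $w$ gives a value for every gate of $V$ and an alleged path for every oracle gate. The predicate checks that:

- the input gates hold $z$, every ordinary gate is consistent with its inputs, and the output is $1$;
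- at each oracle gate, the alleged path is the path of the queried address in the appropriate tree, and it ends in the value of that gate.

We have $|w|=\mathrm{poly}(\ell)$. By (O2), $R$ is a $(d+O(1),s^{O(1)})$-circuit. By (O1),
$$z\text{ has a witness}\quad\Longleftrightarrow\quad V\text{ accepts }z\text{ with oracles }\Phi_E,\Phi_\pi.\tag{3}$$

**The checker.** Given a statement and a string $y\in\{0,1\}^g$, the checker reads off $\ell$, $h$ and $s=2^{k-\ell}$. It then performs three steps.

1. Parse $y$ as two trees $\Phi_E,\Phi_\pi$ and a ladder $G_0,\dots,G_\kappa$ for $R$. Reject if any dimension, depth or size bound is violated.
2. Compute the codeword $E$ of the body. Evaluate $\Phi_E$ at every address, and reject unless $\Phi_E=E$.
3. For each $i$, build the circuit $B_i$ that accepts the faulty seeds of $G_i$, padded with dummy inputs to $\kappa+r$ inputs. Apply Lemma 8 with $\mu=s^{-4}$ to get an $\ell$-input circuit $B_i^*$. Run $A$ with advice $h$ on $B_i^*$ for $2^\ell$ steps. Accept if all these runs accept.

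The circuit $B_i$ feeds the output of $G_i$ into either $R$ or two parallel copies of $G_{i+1}$. Its depth is therefore $4d+O(1)$, and its size is $s^{O(1)}$. Since $0\le\kappa+r-\ell=O(\log s)$, the circuit $B_i^*$ is a $(4d+c,s^c)$-circuit. This size bound does not depend on $|h|$, because $R$ accesses the body only through $\Phi_E$.

The checker makes $\kappa+1$ calls to $A$ and does $\mathrm{poly}(s,|h|)$ further work. For large $\ell$ it thus takes at most $\mathrm{poly}(\ell)\,2^\ell\le s2^\ell=2^k$ steps.

Let $e$ be the code of the checker. It is a fixed string, so $|e|\le k$ for large $\ell$. From now on, consider the statements $X_j$ with header $(e,\ell,1^k,g,|h|)$ and advice $h=h(\ell)$. Assume that $A$ solves Gap-UNSAT at this $\ell$, as in Theorem 5.

**Claim 10.** *Every provable $X_j$ is true.*

*Proof.* Suppose the checker accepts $(X_j,y)$. Then $A$ accepts every $B_i^*$, so each $B_i^*$ is satisfied by less than half of its inputs. By Lemma 8, less than an $s^{-4}$ fraction of the seeds of each $G_i$ are faulty.

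By Lemma 7(a) and (3), $V$ accepts with probability at least $1-(\kappa+1)/s>1/2$ when its oracles are $\Phi_E=E$ and $\Phi_\pi$. By Fact 4, $E$ is at relative distance less than $1/4$ from the codeword of a true statement with the same header. That statement must be $X_j$. ∎

**Claim 11.** *Given a true $X_j$, we can obtain a certificate for it.*

*Proof.* Compute $E$. By prefix search with the $\mathsf{NP}$ oracle, find a proof $\pi$ that makes $V$ accept every $z$. Both $E$ and $\pi$ are tables, and this takes time $2^{O(n)}$.

Use Lemma 6 to obtain trees for $E$ and $\pi$. By (3) every $z$ has a witness, which we compute by evaluating $V$ and the trees. Use Lemma 7(b) to obtain a ladder with no faulty seeds. Let $y$ describe the trees and the ladder, padded to $g$ bits. Steps 1 and 2 of the checker pass. Every $B_i^*$ is unsatisfiable, so step 3 passes too. ∎

### 3.3 Finding the hard set

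To construct $H_\ell$, compute $j$ by Lemma 9 and run the procedure of Claim 11 on $X_j$. If it returns a hard set, output that set. In every other case, including when $\ell$ is too small or no proof $\pi$ exists, output $\{0^n\}$. This is a deterministic algorithm running in time $2^{O(n)}$ with an $\mathsf{NP}$ oracle.

Suppose $\ell$ is large and $A$ solves Gap-UNSAT at $\ell$. By Claim 10 and Lemma 9, $X_j$ is true and has no certificate. The procedure of Claim 11 returns either a certificate or a $(d,s)$-hard set, so it returns a hard set. This proves Theorem 5. ∎

## 4 Tree Lemma

### 4.1 Covering a set

We first show that a sampler can be replaced by one with a short seed.

**Lemma 12.** *Suppose that a nonempty $H\subseteq\{0,1\}^n$ is not $(d,s)$-hard, and that $|H|\le2^a$. Then there are a $(d,s)$-circuit $C$ and an affine map $\alpha$ from $\mathbb F_2^a$ to the inputs of $C$ such that the range of $C\circ\alpha$ contains at least $|H|/(2s)$ elements of $H$.*

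*Proof.* Let $C$ violate hardness, and put $p_y:=\Pr[C(\boldsymbol u)=y]$. By (1),
$$\sum_{y\in H}\min(p_y,1/|H|)>1/s.$$
Let $\boldsymbol\alpha$ be a uniformly random affine map. Its $2^a$ values are uniform and pairwise independent. Let $\boldsymbol Z_y$ be the number of preimages of $y$ under $C\circ\boldsymbol\alpha$. Then $\mu_y:=\mathbb E\boldsymbol Z_y=2^ap_y$ and $\mathbb E\boldsymbol Z_y^2\le\mu_y+\mu_y^2$. By Cauchy–Schwarz,
$$\Pr[\boldsymbol Z_y>0]\ \ge\ \frac{\mu_y}{1+\mu_y}\ \ge\ \frac12\min(\mu_y,1)\ \ge\ \frac{|H|}2\min\Big(p_y,\frac1{|H|}\Big).$$
Summing over $y\in H$, the expected number of elements of $H$ in the range exceeds $|H|/(2s)$. ∎

**Lemma 13.** *Let $a,b\le n$. Given a nonempty $H\subseteq\{0,1\}^b$ with $|H|\le2^a$, we can obtain a $(d+O(1),s^{O(1)})$-circuit with $a+r$ inputs whose range contains $H$.*

*Proof.* By padding with zeros, assume $b=n$. Start with $H':=H$. While $H'$ is nonempty, ask the oracle whether some $(d,s)$-circuit $C$ and affine map $\alpha$ on $\mathbb F_2^a$ put at least $|H'|/(2s)$ elements of $H'$ in the range of $C\circ\alpha$. Such a pair has a description of length $\mathrm{poly}(s)$ and can be verified in time $2^{O(n)}$. So this is an $\mathsf{NP}$ query of length $2^{O(n)}$.

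If the answer is no, then $H'$ is $(d,s)$-hard by Lemma 12, and we output it. Otherwise, find the first such pair by prefix search and delete its range from $H'$.

Since $(1-1/(2s))^{2sn}\,2^n<1$, there are at most $2sn\le s^3=2^r$ rounds. If $H'$ becomes empty, combine the circuits $C\circ\alpha$ that were found, using $r$ extra input bits to select among them. The affine maps are computed by XOR gates. The result has depth $d+O(1)$ and size $s^{O(1)}$. ∎

### 4.2 Proof of Lemma 6

Let $F\colon\{0,1\}^a\to\{0,1\}^b$ be a table. We assign a string $t(p)\in\{0,1\}^{a+r}$ to every binary string $p$ of length at most $a$, starting with the longest.

Apply Lemma 13 to the set of values of $F$, and call the resulting circuit $D_a$. For each $x\in\{0,1\}^a$, let $t(x)$ be the first preimage of $F(x)$ under $D_a$. Then, for $i=a-1,\dots,0$, apply Lemma 13 to
$$\{(t(p0),t(p1)) : p\in\{0,1\}^i\}.$$
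This set has at most $2^a$ strings, each of length $2(a+r)\le n$. Call the resulting circuit $D_i$, and let $t(p)$ be the first preimage of $(t(p0),t(p1))$ under $D_i$. Preimages are found by exhaustive search.

Let $t_0$ be the string assigned to the empty prefix. By induction, the path of $x$ has $t_i=t(x_1\cdots x_i)$. Hence the tree $(t_0,D_0,\dots,D_a)$ computes $F$. ∎

## 5 Ladder Lemma

### 5.1 Removing wrong outputs

The circuit from Lemma 13 may output strings outside $H$ on most of its seeds. The next lemma removes all such outputs while essentially only doubling the depth.

**Lemma 14.** *Given a table $F\colon\{0,1\}^a\to\{0,1\}^b$, we can obtain a $(2d+O(1),s^{O(1)})$-circuit $G$ with $a+r$ inputs whose range is exactly $\{(x,F(x)):x\in\{0,1\}^a\}$.*

*Proof.* Use Lemma 6 to obtain a tree $\Phi$ for $F$. Consider
$$H:=\{(x,\text{ the path of }x\text{ in }\Phi):x\in\{0,1\}^a\}.$$
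Its strings have length $a+a(a+r)+b\le n$. Although paths are long, $H$ has only $2^a$ elements. So Lemma 13 lets us obtain a circuit $D$ with just $a+r$ inputs whose range contains $H$.

On a seed $\sigma$, the circuit $G$ computes $D(\sigma)=(x,\tau)$ and uses (O2) to test whether $\tau$ is the path of $x$. If so, it outputs $x$ and the last entry of $\tau$. If not, it outputs the fixed pair $(0^a,F(0^a))$.

By (O1), every output has the form $(x,F(x))$. Every such pair occurs, since the range of $D$ contains $H$. Both $D$ and the test have depth $d+O(1)$ and size $s^{O(1)}$. ∎

### 5.2 Proof of Lemma 7

**Part (a).** Call $p\in\{0,1\}^i$ *bad* if it is the address of a faulty seed of $G_i$. There are fewer than $s^{-4}\,2^{i+r}=2^i/s$ faulty seeds, so less than a $1/s$ fraction of $\{0,1\}^i$ is bad. By a union bound, at most a $(\kappa+1)/s$ fraction of the strings $z\in\{0,1\}^\kappa$ have a bad prefix.

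Suppose $z$ has no bad prefix. We show by induction that each $G_i$ has a seed with address $z_1\cdots z_i$. For $i=0$, any seed works. For $i<\kappa$, a seed with this address is not faulty, so its payload contains a seed of $G_{i+1}$ with address $z_1\cdots z_{i+1}$. At $i=\kappa$ we reach a seed with address $z$. It is not faulty, so its payload is a witness for $z$.

**Part (b).** Let $F_\kappa$ be the given table of witnesses. Use Lemma 14 to obtain $G_\kappa$, whose range is exactly the graph of $F_\kappa$.

Suppose $G_{i+1}$ has been built and outputs every address in $\{0,1\}^{i+1}$. For $p\in\{0,1\}^i$, let $F_i(p)$ be the pair consisting of the first seeds of $G_{i+1}$ with addresses $p0$ and $p1$. This is a table, since $2(i+1+r)\le n^{1/3}$. Use Lemma 14 to obtain $G_i$, whose range is exactly the graph of $F_i$.

Each $G_i$ has $i+r$ inputs and outputs only pairs $(p,F_i(p))$. Hence no seed is faulty. The depths do not accumulate, because each $G_i$ is obtained afresh from an explicit table. ∎

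## 6 Diagonal Lemma

We prove Lemma 9. Whether a statement is provable is an $\mathsf{NP}$ query of length $2^{O(k)}$. Put $J:=2^g-1$. If $X_0$ is provable or $X_J$ is not provable, the algorithm returns $J$. Otherwise it uses binary search, with $O(g)$ queries, to find a $j$ such that $X_j$ is not provable and $X_{j+1}$ is provable.

Assume that every provable statement is true. Suppose $X_0$ were provable. By (T2) and induction, every $X_j$ would be provable and true. By (T1), no string $j$ would be a certificate for $X_0$, a contradiction. So $X_0$ is not provable, and (T1) holds for every $j$.

The algorithm therefore returns an unprovable $X_j$ for which either $j=J$ or $X_{j+1}$ is provable. This is (T2), so $X_j$ is true. ∎

## 7 Open questions

**More explicit distributions.** Functions hard for polynomial-size $\mathsf{ACC}^0$ are known in $\mathsf{NEXP}$ [Wil14] and in nondeterministic quasipolynomial time [MW18]. Can the hard language for sampling be placed in these classes? Our construction uses the oracle to make canonical choices among samplers. For prime moduli, one would also like a polynomial-time construction, which this method does not give.

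**Boolean functions.** Corollary 3 needs polylogarithmically many output bits to defeat polynomial-size samplers. Is there a Boolean $f\in\mathsf{E}^{\mathsf{NP}}$ for which $(\boldsymbol x,f(\boldsymbol x))$ is hard to sample in $\mathsf{ACC}^0$? Trees and ladders need each sample to carry entire seeds of other samplers.

**Larger distance.** Can the distance be raised to $1-2^{-n^{1-o(1)}}$ for polynomial-size samplers? This would give a nearly linear redundancy bound for polynomial-size decoders in Corollary 4.

## References

- [AGHP92] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Struct. Algorithms*, 1992.
- [AGM+26] Y. Alekseev, M. Göös, K. Myasnikov, A. Riazanov, D. Sokolov. Sampling permutations with cell probes is hard. *STOC* 2026. arXiv:2512.02724.
- [Bab87] L. Babai. Random oracles separate PSPACE from the polynomial-time hierarchy. *Inf. Process. Lett.*, 1987.
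- [BFNW93] L. Babai, L. Fortnow, N. Nisan, A. Wigderson. BPP has subexponential time simulations unless EXPTIME has publishable proofs. *Comput. Complex.*, 1993.
- [BGH+05] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Short PCPs verifiable in polylogarithmic time. *CCC* 2005.
- [BIL12] C. Beck, R. Impagliazzo, S. Lovett. Large deviation bounds for decision trees and sampling lower bounds for AC⁰-circuits. *FOCS* 2012.
- [BKMO26] F. Byramji, D. Kane, J. Morris, A. Ostuni. Hard-to-sample distributions from robust extractors. arXiv:2604.26179.
- [BV14] E. Ben-Sasson, E. Viola. Short PCPs with projection queries. *ICALP* 2014.
- [CGG24] E. Chattopadhyay, J. Goodman, M. Gurumukhani. Extractors for polynomial sources over $\mathbb F_2$. *ITCS* 2024.
- [CHLR23] Y. Chen, Y. Huang, J. Li, H. Ren. Range avoidance, remote point, and hard partial truth table via satisfying-pairs algorithms. *STOC* 2023.
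- [CHR24] L. Chen, S. Hirahara, H. Ren. Symmetric exponential time requires near-maximum circuit size. *STOC* 2024.
- [CLW20] L. Chen, X. Lyu, R. Williams. Almost-everywhere circuit lower bounds from non-trivial derandomization. *FOCS* 2020.
- [FS16] L. Fortnow, R. Santhanam. New non-uniform lower bounds for uniform classes. *CCC* 2016.
- [GGM86] O. Goldreich, S. Goldwasser, S. Micali. How to construct random functions. *J. ACM*, 1986.
- [GS89] Y. Gurevich, S. Shelah. Nearly linear time. *Logic at Botik*, 1989.
- [Imp95] R. Impagliazzo. Hard-core distributions for somewhat hard problems. *FOCS* 1995.
- [Jeř04] E. Jeřábek. Dual weak pigeonhole principle, Boolean complexity, and derandomization. *Ann. Pure Appl. Logic*, 2004.
- [Kor21] O. Korten. The hardest explicit construction. *FOCS* 2021.
- [Kra04] J. Krajíček. Implicit proofs. *J. Symb. Logic*, 2004.
- [KS26] M. M. Khodabandeh, I. Shinkar. On sampling lower bounds for polynomials. arXiv:2605.00995.
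- [Li24] Z. Li. Symmetric exponential time requires near-maximum circuit size: simplified, truly uniform. *STOC* 2024.
- [LV12] S. Lovett, E. Viola. Bounded-depth circuits cannot sample good codes. *Comput. Complex.*, 2012.
- [Mie09] T. Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. *Ann. Math. Artif. Intell.*, 2009.
- [MW18] C. Murray, R. Williams. Circuit lower bounds for nondeterministic quasi-polytime: an easy witness lemma for NP and NQP. *STOC* 2018.
- [NW94] N. Nisan, A. Wigderson. Hardness vs randomness. *J. Comput. Syst. Sci.*, 1994.
- [RSW22] H. Ren, R. Santhanam, Z. Wang. On the range avoidance problem for circuits. *FOCS* 2022.
- [RW26] H. Ren, R. Williams. Near-maximum circuit lower bounds for exponential time with Merlin-Arthur queries. arXiv:2607.09963.
- [TV00] L. Trevisan, S. Vadhan. Extracting randomness from samplable distributions. *FOCS* 2000.
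- [Val08] P. Valiant. Incrementally verifiable computation or proofs of knowledge imply time/space efficiency. *TCC* 2008.
- [Vio12] E. Viola. The complexity of distributions. *SIAM J. Comput.*, 2012.
- [Vio14] E. Viola. Extractors for circuit sources. *SIAM J. Comput.*, 2014.
- [Vio20] E. Viola. Sampling lower bounds: Boolean average-case and permutations. *SIAM J. Comput.*, 2020.
- [Wil13] R. Williams. Improving exhaustive search implies superpolynomial lower bounds. *SIAM J. Comput.*, 2013.
- [Wil14] R. Williams. Nonuniform ACC circuit lower bounds. *J. ACM*, 2014.
- [Zho26] Y. Zhong. Exponential sampling lower bounds for polynomial sources. arXiv:2609.06371.
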